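\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BD}{\mathbb D}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\SLE}{\mathrm{SLE}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2.}}

\begin{document}

\title[A short construction of the metric on $\CLE_4$]{A short construction of the conformally invariant metric on $\CLE_4$: subsequential limits from the Markov property}
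\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kammerer, Kavvadias, Miller, and Tian proved that the renormalized graph metric on the loops of a $\CLE_\kappa$ has subsequential limits as $\kappa\downarrow4$. They showed that these limits are conformally invariant, local, and weakly geodesic metrics on $\CLE_4$, whose balls around the boundary form the uniform exploration of Werner and Wu. We give a much shorter proof of this theorem. Its probabilistic inputs are the basic properties of CLE and its explorations, and a convergence theorem of Aru, Holden, Powell, and Sun. An identity for expected conformal radii takes the place of the uniform fatness estimate for loops, and the distance between two boundary arcs is controlled by M\"obius invariance and monotonicity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

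The conformal loop ensemble $\CLE_\kappa$ \cite{She,SW} is a conformally invariant random family of loops in a simply connected domain. When $\kappa\in(4,8)$ the loops touch one another, so they are the vertices of a graph and carry a graph distance. When $\kappa=4$ they are disjoint and this graph has no edges. Werner and Wu \cite{WW} nevertheless found a conformally invariant growth process, the \emph{uniform exploration}, which assigns to each $\CLE_4$ loop a time that behaves like a distance to the boundary.

Kammerer, Kavvadias, Miller, and Tian \cite{KKMT1} showed that the graph distance, suitably renormalized, converges along subsequences as $\kappa\downarrow4$ to a metric on $\CLE_4$ which extends these times and satisfies a list of axioms. The purpose of this paper is to give a short proof of their theorem, which is restated as Theorem~\ref{thm:main} below. As in \cite{KKMT1}, tightness is easy, and the work lies in the axioms.

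\subsubsection*{Relationship to other work}
The axioms are the starting point of the sequels \cite{KKMT2,KKMT3}, which construct geodesics and prove that the limit is unique. We neither use nor reprove those results. According to \cite{KKMT1}, the metric was first constructed, by another method, in unpublished work of Sheffield, Watson, and Wu. The only earlier proof of Theorem~\ref{thm:main} that we know of is that of \cite{KKMT1}. Both that proof and ours start from the theorem of Aru, Holden, Powell, and Sun \cite{AHPS} that the exploration tree of $\CLE_\kappa$ converges to the uniform exploration. That theorem makes no statement about graph distances.

\subsection{Setup}

We work in the unit disk $\BD$ and write $\BD_\BQ=\BD\cap\BQ^2$. In any other simply connected domain $U\subsetneq\BC$, all objects are defined by conformal transport, so that the boundary is understood in the sense of prime ends. An \emph{arc} of $\partial\BD$ is closed and has positive length, and $\partial\BD$ itself counts as an arc. The interior $\inte(\cL)$ of a loop is the set of points around which it has non-zero winding number. The \emph{filled loop} is $\hL=\cL\cup\inte(\cL)$.

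Let $\Gamma$ be a non-nested $\CLE_4$ in $\BD$, let $\cL(x)$ be its loop around $x$, and let $D$ be a metric on $\Gamma$. The ball $\cB_t(\cL)$ is the closure of the union of the filled loops at distance at most $t$ from $\cL$. For $A\subset\overline\BD$ put $D(\cL,A)=\inf\{t:\cB_t(\cL)\cap A\ne\emptyset\}$. Let $\cB_t(A)$ be the closure of the union of $A$ and the filled loops with $D(\cL,A)\le t$, and put $D(A,A')=\inf\{t:\cB_t(A)\cap A'\neq\emptyset\}$. For $t>0$, the balls $\cB_t^-$ are defined with strict inequalities, and $\cB_0^-=\emptyset$.

\subsection{Main results}

\begin{definition}\label{def:axioms}
The pair $(\Gamma,D)$ is a \emph{weak geodesic $\CLE_4$ metric coupling} if it has the following properties.
\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item \textbf{(Weak geodesic metric)} Almost surely $D$ is a metric on $\Gamma$, and the following hold for all $t\ge0$. Here each of $S_1,S_2$ is either an arbitrary loop or a deterministic arc, and they are disjoint if both are arcs.
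\begin{enumerate}[label=(\roman*)]
\item $\cB_t(S_1)$ is connected.
\item In the Hausdorff metric, $\cB_s(S_1)\to\cB_t(S_1)$ as $s\downarrow t$, and $\cB_s(S_1)\to\cB^-_t(S_1)$ as $s\uparrow t>0$.
\item If $\cB_t(S_1)\cap S_2=\emptyset$, then $D(S_1,S_2)=t+D(\cB_t(S_1),S_2)=t+D(S_2,\cB_t(S_1))$.
\item The closure of $\{z\in\overline\BD:D(S_1,z)+D(S_2,z)=D(S_1,S_2)\}$ has a connected component which meets $S_1$ and $S_2$, and contains each of them that is a loop.
\end{enumerate}
\item \textbf{(Locality)} Fix a simply connected domain $V\subset\BD$ and an arc $I$. Let $V_j$ be the components of $V^\star=V\setminus\overline{\bigcup_{\cL\not\subset V}\inte(\cL)}$. One can couple $(\Gamma,D)$ with metrics $D_j$ on $\Gamma|_{V_j}$ so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Condition on the loops not contained in $V$ and on the balls $\cB_t(S)$, $0\le t\le D(S,\partial V^\star)$, where $S$ is $I$ or one of these loops. Then the pairs $(\Gamma|_{V_j},D_j)$ are independent, and each is a conformal image of a copy of $(\Gamma,D)$.
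\item $D\le D_j$ on $\Gamma|_{V_j}$.
\item For $\cL\in\Gamma|_{V_j}$, the metrics $D$ and $D_j$ have the same balls $\cB_t(\cL)$ for $t<D(\cL,\partial V_j)$, and the same balls $\cB_t^-(\cL)$ for $t\le D(\cL,\partial V_j)$.
\end{enumerate}
\item \textbf{(Conformal invariance)} The law of $(\Gamma,D)$ is invariant under the M\"obius maps of $\BD$.
\item \textbf{(Uniform exploration)} $\Gamma$ with the labels $D(\cL,\partial\BD)$ is a labeled $\CLE_4$ (Section~\ref{ss:labeled}).
\end{enumerate}
\end{definition}

For $\kappa\in(4,8)$, let $D^\kappa$ be the graph distance on a non-nested $\CLE_\kappa$, two loops being adjacent when they intersect. Let $\cL^\kappa(x)$ be the loop around $x$, and define $a_\kappa$ by $1/a_\kappa=\BP[\cL^\kappa(0)\cap\partial\BD\ne\emptyset]$.

\begin{theorem}[{\cite{KKMT1}}]\label{thm:main}
For every sequence $\kappa_n\downarrow4$ there are a subsequence and a weak geodesic $\CLE_4$ metric coupling $(\Gamma,D)$ such that, along this subsequence and in every simply connected domain $U\subsetneq\BC$,
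\[
\bigl(a_{\kappa_n}^{-1}D^{\kappa_n}(\cL^{\kappa_n}(x),\cL^{\kappa_n}(y))\bigr)_{x,y\in U\cap\BQ^2}\longrightarrow\bigl(D(\cL(x),\cL(y))\bigr)_{x,y\in U\cap\BQ^2}
\]
in law for the product topology. The loops and their renormalized distances to the boundary converge jointly with these distances.
\end{theorem}

\begin{remark}
Definition~\ref{def:axioms} is the disk form of the definition in \cite{KKMT1}. At two places we have worded it as it is proved there, because the literal wording cannot hold.

First, in (I)(iv) the component meets an arc $S_1$ but does not contain it. Indeed, the component lies in a ball around $S_2$, and such a ball a.s.\ misses any given point of $S_1$ (Lemma~\ref{lem:point}).

Second, the identity for $\cB_t$ in (II)(c) is stated in \cite{KKMT1} on the closed time interval and proved in \cite[Section~7.2]{KKMT1} on the half-open one. At the endpoint the $D$-ball can absorb a loop that is not contained in $V$, which the $D_j$-ball cannot do. In (II)(a) we do keep the closed intervals.
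\end{remark}

\subsection{Techniques and strategy of proof}

The main obstacle is that convergence of the loop around each fixed point says nothing about long thin loops. In \cite[Section~5]{KKMT1} these are excluded by a uniform fatness estimate, whose proof uses loop soups, CLE percolations, and flow lines of the Gaussian free field. We argue differently. Remove the loops that meet a given set, and look at the remaining component around a point $x$. Thin loops could only make its limit smaller than the corresponding $\CLE_4$ component. By the Markov property, however, its expected conformal radius can be computed from the loop around $x$, and that loop converges. So the two domains are equal (Lemma~\ref{lem:hull}). From this we deduce that a chain of loops of negligible length shrinks to a point or into a single filled $\CLE_4$ loop (Proposition~\ref{prop:zero}).

The second obstacle, treated in \cite[Section~6]{KKMT1}, is to show that two nearby boundary arcs are at small distance. We observe that the distance from an arc to the nearest loop is monotone in the arc and has the same law for all proper arcs. It therefore does not depend on the arc, and so it vanishes. One cut then gives the estimate (Proposition~\ref{prop:arcs}).

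These two results also let us work without the auxiliary metric in which the boundary is a point, inversion invariance of CLE, and two-valued sets.

We use no result of \cite{KKMT1}, but we take three ideas from it: the bound by a geometric variable in Lemma~\ref{lem:tight}, the comparison of a growing ball with the uniform exploration of its complement, and the reduction of (I)(iii) to an estimate for two arcs. Identifying two nested domains through their conformal radii is a familiar device; see for instance \cite{ASW} and, for $\kappa\uparrow4$, \cite[Appendix~A]{ACSW} and \cite[Section~5.1]{KKMT1}. Here we apply it to the domains left over by the Markov property.

\subsection{Outline}

Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:limit} constructs the limit and identifies the distance to the boundary. Section~\ref{sec:zero} treats chains of negligible length, and Section~\ref{sec:arcs} the distance between two arcs. Section~\ref{sec:balls} describes the limiting balls. Section~\ref{sec:axioms} verifies the axioms.

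\section{Preliminaries}\label{sec:prelim}

Compact sets converge in the Hausdorff metric and domains in the Carath\'eodory sense; see \cite{Pom} for the facts on conformal maps used below. For $K\subset\overline\BD$ we write $K^r=\{z\in\overline\BD:\dist(z,K)\le r\}$.

\subsection{Conformal loop ensembles}

Let $\kappa\in[4,8)$. The non-nested $\CLE_\kappa$ in $\BD$ has the following properties \cite{She,SW,MS3,MS4}. Its law is M\"obius invariant. It is locally finite: for each $r>0$, only finitely many loops have diameter larger than $r$. The interior of a loop meets no other filled loop, and a given point of $\BD$ is a.s.\ in the interior of a loop. If $\kappa=4$, the loops are disjoint Jordan curves in $\BD$.

For a compact set $K\subset\overline\BD$, let $F^\kappa(K)$ be the union of $K$ and the filled loops that meet $K$. It is compact by local finiteness.

\begin{theorem}[Domain Markov property; \cite{SW} for $\kappa=4$, \cite{She,GMQ} for $\kappa>4$]\label{thm:markov}
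Let $K\subset\overline\BD$ be a deterministic compact set such that $K\cup\partial\BD$ is connected. Given the loops that meet $K$, the other loops form independent $\CLE_\kappa$'s in the components of $\BD\setminus F^\kappa(K)$.
\end{theorem}

\subsection{Labeled $\CLE_4$}\label{ss:labeled}

The uniform exploration is built from a Poisson point process of $\SLE_4$ bubbles. It produces a $\CLE_4$ in which each loop $\cL(z)$ has a label $\ell(z)$, its time of discovery. We need the following features of the construction; see \cite[Section~4]{WW} and \cite[Section~2.1]{AHPS}.
\begin{enumerate}[label=(U\arabic*),leftmargin=*]
\item The \emph{branch} toward $z\in\BD_\BQ$ is a continuous decreasing family of simply connected domains $\Omega_z(u)\ni z$, $u\geq0$. The conformal radius of $\Omega_z(u)$ at $z$ is $e^{-u}$ times that of $\Omega_z(0)=\BD$. The branch reaches $\inte(\cL(z))$ at a time $\tau_z$. Two branches consist of the same domains as long as these contain both targets.
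\item There is a driftless subordinator $\zeta^z$ with infinite L\'evy measure, killed at rate one, whose killing time is $\ell(z)$. Call its jump intervals $(\zeta^z_{t-},\zeta^z_t)$, $t<\ell(z)$, and the final interval $(\zeta^z_{\ell(z)-},\tau_z)$ the \emph{tracing intervals}. During each of them the branch draws one loop continuously. This loop has label $t$, or is $\cL(z)$ for the final interval. The part already drawn is removed from the domain, and the interior of the loop stays in the domain until the loop closes. We put $C_t(z)=\Omega_z(\zeta_t^z)$ for $t<\ell(z)$.
\item The labeled $\CLE_4$ is M\"obius invariant. On $\{t<\ell(z)\}$ and given $C_t(z)$, the loops in $C_t(z)$, with labels reduced by $t$, form a labeled $\CLE_4$ in $C_t(z)$.
\end{enumerate}
In particular the labels are positive and their infimum is zero.

\subsection{Branching $\SLE_\kappa(\kappa-6)$}

For $\kappa\in(4,8)$, the $\CLE_\kappa$ is defined from a tree of radial $\SLE_\kappa(\kappa-6)$ curves. Let $\Omega_z^\kappa(u)$ be the Loewner chain toward $z$, parameterized as in (U1). The curve follows loops that touch $\partial\BD$ until it first closes a circuit around $z$. If $\cL^\kappa(z)$ does not touch $\partial\BD$, the curve has then cut out the component of $\BD\setminus F^\kappa(\partial\BD)$ containing $z$, and it starts afresh there (\cite[Sections~4 and~5]{She}; see also \cite[Section~2.1]{ASYZ}). We only use the following consequence.
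\begin{enumerate}[label=(B),leftmargin=*]
\item Let $A$ be obtained from $\partial\BD$ by applying $F^\kappa$ finitely many times. If $z\notin A$, the component of $\BD\setminus A$ containing $z$ is one of the domains $\Omega_z^\kappa(u)$.
\end{enumerate}

\begin{theorem}[{\cite[Sections~2 and~3, Proposition~3.12]{AHPS}}]\label{thm:ahps}
As $\kappa\downarrow4$, the family $(\Omega^\kappa_z,\cL^\kappa(z))_{z\in\BD_\BQ}$ converges in law to $(\Omega_z,\cL(z))_{z\in\BD_\BQ}$ for the product topology. The loops converge in the Hausdorff metric, and the branches in the Carath\'eodory sense, locally uniformly in $u$.
\end{theorem}

In particular $a_\kappa\to\infty$. From now on we fix $\kappa_n\downarrow4$ and write $\Gamma_n$, $\cL_n$, $\Omega^n_z$, $F_n$, $a_n$ for the objects with parameter $\kappa_n$, and $F$ for $F^4$. The $k$-th iterate of $F_n$ is denoted by $F_n^{k}$.

\subsection{Chains and Markovian sets}\label{ss:chains}

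A \emph{chain} is a finite sequence of filled loops of $\Gamma_n$ in which consecutive terms intersect. We identify it with its union. For disjoint $A,A'\subset\overline\BD$, let $a_nd_n(A,A')$ be the least number of loops in a chain that meets both sets. Put $d_n(A,A')=0$ if they intersect. For deterministic $x\ne y$ in $\BD$ we have a.s.
\begin{equation}\label{eq:graph}
a_nd_n(x,y)=D^{\kappa_n}(\cL_n(x),\cL_n(y))+1 .
\end{equation}
A \emph{source} is a point of $\BD_\BQ$ or an arc from a fixed countable family that includes $\partial\BD$. The balls around a source $S$ are the compact, path-connected sets
\[
B^n_t(S)=\{p:d_n(S,p)\le t\}=F_n^{\lfloor a_nt\rfloor}(S).
\]
A \emph{slit} from $x\in\BD_\BQ$ is a polygonal path from $x$ to $\partial\BD$ with vertices in $\overline\BD\cap\BQ^2$. A slit from an arc is the empty set.

Suppose that we reveal some loops of $\Gamma_n$ and obtain a connected, locally connected compact set $A_n\supset\partial\BD$. We call $A_n$ \emph{Markovian} if, given this exploration, the other loops form independent $\CLE_{\kappa_n}$'s in the components of $\BD\setminus A_n$. A conformal map $\phi_n$ from $\BD$ onto such a component $W_n$ extends continuously to $\overline\BD$. Let $d_n'$ be the distance defined by the loops of $W_n$ pulled back by $\phi_n$. Then
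\begin{equation}\label{eq:internal}
d_n(A_n,p)=d_n'(\partial\BD,\phi_n^{-1}(p)),\qquad p\in W_n .
\end{equation}
Indeed, $\phi_n$ maps chains to chains, and only the first loop of a shortest chain from $A_n$ to $p$ meets $A_n$.

We will use Markovian sets of the form
\begin{equation}\label{eq:markovian}
\partial\BD\cup F_n(K)\cup F_n^k(S)\cup F_n^{k'}(S'),
\end{equation}
possibly with some terms omitted. Here $K$ is deterministic, and $K\cup\partial\BD$ is a locally connected continuum containing the sources $S$ and $S'$. For $k=k'=0$ this set is Markovian by Theorem~\ref{thm:markov}. To increase $k$ by one, apply that theorem in each component to the closed set $\phi_n^{-1}(F_n^k(S))\subset\partial\BD$, and likewise for $k'$. Local connectedness is preserved because of local finiteness. We may also take for $k$ a stopping time of this procedure.

\section{The limit and the distance to the boundary}\label{sec:limit}

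In this section we extract the subsequence, pass the Markov property to the limit, and show that the limiting distances to $\partial\BD$ are the labels of the uniform exploration.

\subsection{Tightness}

\begin{lemma}\label{lem:tight}
For any sources $S,S'$, the sequence $d_n(S,S')$ is tight. For $x\in\BD$, the variable $a_nd_n(\partial\BD,x)$ is geometric with mean $a_n$.
\end{lemma}

\begin{proof}
If $E\subset\partial\BD$ is closed and has length $2\pi h$, then $\BP[\cL_n(0)\cap E\ne\emptyset]\ge h/a_n$. To see this, pick a point of $\cL_n(0)\cap\partial\BD$ when there is one, and apply an independent uniform rotation. Now let the arc $\alpha$ have harmonic measure $h$ from $x$. As long as $x\notin F_n^k(\alpha)$, the set $F^k_n(\alpha)$ has harmonic measure at least $h$ from $x$ in $\BD\setminus F_n^k(\alpha)$. Hence $a_nd_n(\alpha,x)$ is dominated by a geometric variable of mean $a_n/h$, with equality in law if $\alpha=\partial\BD$.

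For two arcs, use $d_n(\alpha,\beta)\le d_n(\alpha,0)+d_n(\beta,0)$. For two points $x,y$, take disjoint arcs $\alpha_1,\dots,\alpha_4$ in cyclic order. Shortest chains from $x$ to $\alpha_1$ and $\alpha_3$ together join $\alpha_1$ to $\alpha_3$. Those from $y$ to $\alpha_2$ and $\alpha_4$ together join $\alpha_2$ to $\alpha_4$. The two unions intersect, so $d_n(x,y)$ is at most the sum of the four distances.
\end{proof}

Let $\mathcal C^n_t$ be the closure, in the space of compact subsets of $\overline\BD$, of the set of chains with at most $a_nt$ loops. It is a random element of a compact space. By Theorem~\ref{thm:ahps}, Lemma~\ref{lem:tight}, and Skorokhod's representation theorem, we may pass to a subsequence and assume that
\begin{equation}\label{eq:list}
\cL_n(x),\quad \Omega^n_x,\quad d_n(S,S'),\quad B^n_t(S),\quad \mathcal C^n_t
\end{equation}
converge a.s., for all $x\in\BD_\BQ$, sources $S,S'$, and rational $t>0$. This is the subsequence of Theorem~\ref{thm:main}. We write $\Gamma$ for the limiting $\CLE_4$ and $d(S,S')$ for the limiting distances.

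Everything that we have to prove concerns the law of the limit. We may therefore add countably many tight sequences of random variables to the list \eqref{eq:list}, pass to a further subsequence, and apply Skorokhod's theorem again. We do so without comment. In particular, the Markovian sets below are assumed to converge, and any given arcs are assumed to be sources.

The winding number of a loop is constant on connected sets that avoid it. Hence every compact subset of $\inte(\cL(x))$ is eventually in $\inte(\cL_n(x))$, and $\hL_n(x)\to\hL(x)$. It follows that
\[
D(\cL(x),\cL(y)):=d(x,y)
\]
is a well-defined pseudometric on $\Gamma$, and that
\begin{equation}\label{eq:stable}
d_n(x_n,y_n)\to D(\cL,\cL')\quad\text{if } x_n\to x\in\inte(\cL)\text{ and }y_n\to y\in\inte(\cL').
\end{equation}
In the same way $d_n(S,x_n)\to d(S,x)$ if $x_n$ converges to a point of $\inte(\cL(x))$.

For real $t\ge0$ define
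\[
B_t(S)=\bigcap_{s\in\BQ,\ s>t}\ \lim_nB^n_s(S).
\]
Thus $p\in B_t(S)$ if and only if $\limsup d_n(S,p_n)\le t$ for some $p_n\to p$, and it suffices to have this along a subsequence. The sets $B_t(S)$ are compact, connected, increasing, and right-continuous in $t$. The set $B_t(S)$ contains $S$ and every $\hL(x)$ with $d(S,x)\le t$.

\subsection{The Markov property in the limit}

Let $A_n$ be Markovian with limit $A$, and let $x\in\BD_\BQ$. If $x\notin A_n$, let $\phi_n$ map $\BD$ conformally onto the component $W_n$ of $\BD\setminus A_n$ containing $x$, with $\phi_n(0)=x$ and $\phi_n'(0)>0$. Let $\Gamma_n'$ be the pullback of the loops of $W_n$. If $x\in A_n$, let $\Gamma_n'$ be an independent $\CLE_{\kappa_n}$. Then $\Gamma'_n$ is a $\CLE_{\kappa_n}$ independent of the exploration. Its variables \eqref{eq:list} converge to a copy of our limit which is independent of $A$, and which we mark with primes.

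\begin{lemma}\label{lem:limitmarkov}
Almost surely, if $x\notin A_n$ for infinitely many $n$, then $\hL(x)$ lies in a component $W$ of $\BD\setminus A$. In that case $\phi_n$ converges locally uniformly to a conformal map $\phi:\BD\to W$, and $\phi(\Gamma')$ is the set of loops of $\Gamma$ in $W$.
\end{lemma}

\begin{proof}
If $x\notin A_n$, then $A_n$ misses $\inte(\cL_n(x))$, which contains a fixed neighborhood of $x$ for large $n$. So $x\notin A$, and $\phi_n\to\phi$ by the kernel theorem. A filled loop of $\Gamma'$ is a compact subset of $\BD$ and a limit of filled loops of $\Gamma_n'$. Its image under $\phi$ is therefore a limit of filled loops of $\Gamma_n$ which eventually surround a fixed rational point. Hence that image is a filled loop of $\Gamma$. The interiors of these images are dense in $W$, so the images include every filled loop that meets $W$.
\end{proof}

\begin{lemma}\label{lem:touch}
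Almost surely, for all $S$, $x$, and $t$, if $\hL(x)$ meets $B_t(S)$ then $d(S,x)\le t$.
\end{lemma}

\begin{proof}
Suppose that $t<s<d(S,x)$ with $s$ rational. Choose a slit $P$ from $S$ that avoids $\hL(x)$. The Markovian set $\partial\BD\cup F_n(P)\cup B^n_s(S)$ misses $x$ for large $n$. Its limit contains $B_t(S)$, and misses $\hL(x)$ by Lemma~\ref{lem:limitmarkov}. There are only countably many choices of $s$ and $P$.
\end{proof}

\subsection{Convergence to the uniform exploration}

\begin{proposition}\label{prop:uniform}
Almost surely $d(\partial\BD,z)=\ell(z)$ for all $z\in\BD_\BQ$. Moreover, for all $t\ge0$, the set $B_t(\partial\BD)$ equals the closure $E_t$ of the union of $\partial\BD$ and the filled loops with label at most $t$.
\end{proposition}

\begin{proof}
Write $m_n(z)=d_n(\partial\BD,z)$ and $m(z)=d(\partial\BD,z)$. By Lemma~\ref{lem:tight}, $m(z)$ is exponential with mean one. In particular it is a.s.\ irrational.

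\step{1}{Distinct loops have distinct values of $m$}
Fix slits $P$ from $x$ and $P'$ from $y$. After revealing $F_n(P)$, which includes $\cL_n(x)$, let $k$ be the first integer such that $F_n^k(\partial\BD)$ meets $\cL_n(x)$. Then $k=a_nm_n(x)-1$ is a stopping time, and $A_n=F_n(P)\cup F_n^k(\partial\BD)$ is Markovian. If $y\notin F_n(P)$ and $m_n(y)\ge m_n(x)$, then $y\notin A_n$ and
\[
m_n(y)-m_n(x)\ge d_n(A_n,y)-1/a_n .
\]
On $\{y\notin A_n\}$, the variable $a_nd_n(A_n,y)$ is conditionally geometric with mean $a_n$, by \eqref{eq:internal}. The same argument applies with $x$ and $y$ exchanged. Letting $n\to\infty$ gives
\[
\BP\bigl[\hL(y)\cap P=\emptyset,\ \hL(x)\cap P'=\emptyset,\ |m(x)-m(y)|<\eta\bigr]\le2\eta\qquad(\eta>0).
\]
Such slits exist whenever $\cL(x)\ne\cL(y)$, which proves the claim.

\step{2}{A second subordinator}
By (B), the component of $\BD\setminus B^n_t(\partial\BD)$ containing $z$ is $\Omega^n_z(\xi^{n,z}_t)$ for some $\xi^{n,z}_t$. We set $\xi_t^{n,z}=\infty$ if there is no such component. By the Markov property, $\xi^{n,z}_t$ is a sum of $\lfloor a_nt\rfloor$ i.i.d.\ variables with values in $[0,\infty]$. Let $\xi^z_t$ be its limit, for rational $t$. If $t>m(z)$, then $\xi_t^z=\infty$. If $t<m(z)$, Lemma~\ref{lem:limitmarkov} shows that $\xi^z_t<\infty$ and that
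\begin{equation}\label{eq:W}
\Omega_z(\xi_t^z)\text{ is a component of }\BD\setminus\lim_nB^n_t(\partial\BD)\text{ and contains }\hL(z).
\end{equation}
Taking limits of Laplace transforms, we see that $\xi^z$ extends to a subordinator killed at the time $m(z)$.

\step{3}{The two subordinators have the same jumps}
Let $(u,u')$ be a tracing interval of the branch toward $z$, and let $\cL(y)$ be the loop drawn in it. Let $t$ be rational.

Suppose that $t>m(y)$. Then $y\in\lim_nB_t^n(\partial\BD)$, whereas $y\in\Omega_z(v)$ for $v<u'$. So $\xi^z_t\ge u'$ by \eqref{eq:W}.

Suppose that $t<m(y)$. Then $\Omega_y(\xi^y_t)$ contains $\hL(y)$, so it comes before the drawing of $\cL(y)$. By (U1) it equals $\Omega_z(v)$ for some $v\le u$. In particular it contains $z$, and \eqref{eq:W} gives $\xi_t^z=v\le u$.

Thus $\xi^z$ jumps over $(u,u')$ at time $m(y)$. By Step~1, different tracing intervals belong to different jumps of $\xi^z$, and the final one belongs to the killing. Since the tracing intervals are dense in $[0,\tau_z]$, every finite jump interval of $\xi^z$ is a tracing interval. So $\xi^z$ and $\zeta^z$ make the same number $N_r$ of jumps larger than $r$ before they are killed.

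Let $\Pi_\xi$ and $\Pi_\zeta$ be their L\'evy measures. Both are infinite, since $N_r\to\infty$ as $r\to0$. The law of large numbers for Poisson processes gives
\[
N_r/\Pi_\xi(r,\infty)\to m(z),\qquad N_r/\Pi_\zeta(r,\infty)\to\ell(z).
\]
Hence $m(z)/\ell(z)$ is deterministic. Both variables have mean one, so $m(z)=\ell(z)$ for every $z$. The jump times of $\zeta^z$ are dense in $[0,\ell(z)]$, so the second case above now gives $\xi^z_t\le\zeta^z_t$. By \eqref{eq:W},
\begin{equation}\label{eq:C}
C_t(z)\cap\lim_nB^n_t(\partial\BD)=\emptyset\qquad\text{for rational }t\in(0,\ell(z)).
\end{equation}

\step{4}{We have $\partial C_t(z)\subset E_t$ for all $t<\ell(z)$}
Fix rationals $s<s'$ and an open disk $O$ with rational center and radius. Condition on $C_s(z)$, and suppose that $O$ meets its boundary. By Koebe's distortion theorem, $O$ contains a hyperbolic disk of $C_s(z)$ of any given radius $R$. By (U3), the probability that this disk meets a loop of $C_s(z)$ with label at most $s'$ equals the probability that the hyperbolic disk of radius $R$ about $0$ in $\BD$ meets a loop with label at most $s'-s$. This tends to one as $R\to\infty$. So a.s.\ $\partial C_s(z)\subset E_{s'}$.

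Now let $0<t<\ell(z)$ be arbitrary. The domain $\Omega_z(\zeta^z_{t-})$ is the limit of $C_s(z)$ as $s\uparrow t$ through the rationals. Each of its boundary points is thus a limit of boundary points of these domains, and lies in $E_t$. Passing from $\Omega_z(\zeta^z_{t-})$ to $C_t(z)$ adds to the boundary at most a loop with label $t$. This proves the claim, which is trivial for $t=0$.

\step{5}{Conclusion}
Since $m=\ell$, we have $E_t\subset B_t(\partial\BD)$. Let $p\in\overline\BD\setminus E_t$, and choose a rational point $z$ in a disk about $p$ that misses $E_t$. Then $\ell(z)>t$, and the disk lies in $C_t(z)$ by Step~4. By right-continuity, $p\in C_s(z)$ for some rational $s>t$. So $p\notin B_t(\partial\BD)$ by \eqref{eq:C}.
\end{proof}

\begin{corollary}\label{cor:inside}
Let $A_n$ be Markovian with limit $A$. Almost surely the following holds. If $p_n\to p\in\BD\setminus A$ and $r=\liminf d_n(A_n,p_n)$ is finite, then $r>0$, and there are $y\in\BD_\BQ$ arbitrarily close to $p$ with $\lim d_n(A_n,y)\le r$.
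\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:limitmarkov} at a rational point of the component containing $p$. By \eqref{eq:internal}, the point $\phi^{-1}(p)\in\BD$ lies in $B_r'(\partial\BD)$. By Proposition~\ref{prop:uniform} it is a limit of interior points of loops of $\Gamma'$ with label at most $r$. Labels are positive, so $r>0$. Choose these points with rational images under $\phi$, and use \eqref{eq:internal} again.
\end{proof}

\section{Short chains stay inside one loop}\label{sec:zero}

Let $\cZ=\bigcap_{t}\lim_n\mathcal C^n_t$, the intersection being over rational $t>0$. This is a compact family of continua, and its law is M\"obius invariant. Each element of $\cZ$ is a limit of chains with $o(a_n)$ loops, and each subsequential limit of such chains is in $\cZ$. The goal of this section is the following statement.

\begin{proposition}\label{prop:zero}
Almost surely, every element of $\cZ$ is a point or a subset of a filled loop of $\Gamma$.
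\end{proposition}

The main ingredient is the next lemma.

\begin{lemma}\label{lem:hull}
Let $K\subset\overline\BD$ be a non-empty compact set with $K\cup\partial\BD$ connected. For all but countably many $\varepsilon>0$, a.s.\ $F_n(K^\varepsilon)\cup\partial\BD\to F(K^\varepsilon)\cup\partial\BD$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ such that a.s.\ $\dist(\hL(x),K)\neq\varepsilon$ for every $x\in\BD_\BQ$. Put $A_n=F_n(K^\varepsilon)\cup\partial\BD$, $A=\lim A_n$, and $A_*=F(K^\varepsilon)\cup\partial\BD$. For each $x\in\BD_\BQ$ and large $n$, the filled loop $\hL_n(x)$ meets $K^\varepsilon$ if and only if $\hL(x)$ does. Therefore $\mathbf 1_{x\notin A_n}\to\mathbf 1_{x\notin A_*}$ and $A\supset A_*$.

Let $R(x,E)$ be the conformal radius at $x$ of the component of $\BC\setminus E$ containing $x$, with $R(x,E)=0$ if $x\in E$. By Theorem~\ref{thm:markov} and conformal invariance,
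\begin{equation}\label{eq:radius}
\BE\bigl[R(x,\cL_n(x))\mathbf 1_{x\notin A_n}\bigr]=\BE\bigl[R(0,\cL_n(0))\bigr]\,\BE\bigl[R(x,A_n)\bigr].
\end{equation}
All the radii are at most one, and they converge by the kernel theorem. Hence
\[
\BE\bigl[R(x,\cL(x))\mathbf 1_{x\notin A_*}\bigr]=\BE\bigl[R(0,\cL(0))\bigr]\,\BE\bigl[R(x,A)\bigr].
\]
The identity \eqref{eq:radius} for $\kappa=4$ is the same equation with $R(x,A_*)$ in place of $R(x,A)$. As $R(x,A)\le R(x,A_*)$, these two radii are a.s.\ equal. By the Schwarz lemma, every component of $\BD\setminus A_*$ is then a component of $\BD\setminus A$. So $A=A_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
A \emph{strip} is a set $J=\sigma^\varepsilon$, where $\sigma$ is a horizontal or vertical chord with rational coordinate. Here $\varepsilon$ runs through a fixed sequence tending to zero for which Lemma~\ref{lem:hull} applies to all these chords.

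\step{1}{An element of $\cZ$ that is not a point lies in a filled loop or in $\partial\BD$}
Let $Z$ be such an element, and let $Z_n\to Z$ be chains with $o(a_n)$ loops. There are disjoint strips $J,J'$ which $Z_n$ meets for all large $n$. Every point of $Z_n$ is then at $d_n$-distance $o(1)$ from $F_n(J)$. By Corollary~\ref{cor:inside} and Lemma~\ref{lem:hull}, $Z\subset F(J)\cup\partial\BD$. The same holds for $J'$. The set $F(J)\cap F(J')$ is the union of the finitely many filled loops that meet both strips. These filled loops and $\partial\BD$ are disjoint compact sets, and $Z$ is connected, so it lies in one of them.

\step{2}{From a boundary arc to the whole circle}
For a proper arc $\beta$, let $G_\beta$ be the event that some $Z\in\cZ$ satisfies $\beta\subset Z\subset\partial\BD$. By M\"obius invariance, $q=\BP[G_\beta]$ does not depend on $\beta$. It remains to show that $q=0$. Take an increasing sequence of proper arcs with dense union. The corresponding events decrease, and $\cZ$ is compact, so $\BP[\partial\BD\in\cZ]\ge q$.

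\step{3}{Conclusion}
Suppose that $q>0$. Let $J$ be a thin strip and $A_n=F_n(J)\cup\partial\BD$. By Lemma~\ref{lem:hull}, some $x\in\BD_\BQ$ lies outside $A=\lim A_n$ with positive probability. We use the notation of Lemma~\ref{lem:limitmarkov}. By independence, with positive probability $x\notin A$ and $\partial\BD\in\cZ'$. On this event there are chains $Z_n'\to\partial\BD$ of $\Gamma_n'$ with $o(a_n)$ loops. The chains $Z_n=\phi_n(Z_n')$ have a subsequential limit $Z\in\cZ$. We claim that $Z\supset\partial W$.

The set $Z_n'$ is connected and close to $\partial\BD$. Together with two short radial segments, it separates $0$ from all of $\partial\BD$ except a short arc. So Brownian motion from $0$, stopped on $\partial\BD$, hits $Z_n'$ with probability tending to one. By conformal invariance, Brownian motion from $x$, stopped on $A_n$, hits $Z_n$ with probability tending to one.

Suppose now that $Z$ misses a small closed disk $O$ centered at a point of $\partial W$. There is a compact set $Q\subset W$ such that, with positive probability, Brownian motion from $x$ stays in $Q\cup O$ until it has drawn a circuit in $O$ around the concentric disk of half the radius. For large $n$ in our subsequence, every such circuit meets the connected set $A_n$, while $Z_n$ misses both $Q$ and $O$. This contradicts the previous paragraph and proves the claim.

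By Step~1, $\partial W$ lies in $\partial\BD$ or in a filled loop. In the first case $W=\BD$, which is impossible because $J\subset A$. In the second case $W$ lies in that filled loop, which is impossible because the open set $W$ contains $\hL(x)$. Hence $q=0$.
\end{proof}

\begin{corollary}\label{cor:zero}
The following hold almost surely.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $E_1,E_2\subset\overline\BD$ are disjoint compact sets and no filled loop of $\Gamma$ meets both, there is $r>0$ such that $d_n(E_1^r,E_2^r)>r$ for all large $n$.
\item For every compact set $K$, all limit points of the sets $F_n(K)$ lie in $F(K)$.
\item $B_0(S)=F(S)$ for every source, $D$ is a metric, and $d(\alpha,\beta)>0$ for disjoint arcs $\alpha,\beta$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (a) failed, some element of $\cZ$ would meet both $E_1$ and $E_2$. Parts (b) and (c) follow by applying (a) to the pairs $(K,\{p\})$, $(S,\{p\})$, $(\{x\},\{y\})$, and $(\alpha,\beta)$.
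\end{proof}

\section{The distance between two boundary arcs}\label{sec:arcs}

For disjoint arcs $\alpha,\beta$, the law of $d_n(\alpha,\beta)$ depends only on their extremal distance $\lambda$ in $\BD$. Let $X_n(\lambda)$ have this law. Shrinking an arc can only increase $d_n$, so $X_n(\lambda)$ is stochastically increasing in $\lambda$. This section describes its behavior at the two extremes.

\begin{proposition}\label{prop:arcs}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For every $\eta>0$ there is $\lambda>0$ such that $\BP[X_n(\lambda)>\eta]\le\eta$ for all large $n$.
\item $\lim_{\lambda\to\infty}\limsup_{n}\BE[e^{-X_n(\lambda)}]=0$.
\end{enumerate}
\end{proposition}

Both parts use one cut. Let $\Lambda(\alpha,\rho)>0$ be the extremal distance in $\BC$ between an arc $\alpha$ and the set $\{z:\dist(z,\alpha)\ge\rho\}$.

\begin{lemma}\label{lem:cut}
Let $\sigma$ be a chord or a circular crosscut of $\BD$. Condition on the loops that meet $\sigma$, and suppose that $F_n(\sigma)\cap\alpha^\rho=\emptyset$. Let $W$ be the component of $\BD\setminus F_n(\sigma)$ adjacent to $\alpha$. Then $d_n(\alpha,F_n(\sigma))$ is bounded below by a function of the loops of $W$ whose conditional law dominates that of $X_n(\Lambda(\alpha,\rho))$.
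\end{lemma}

\begin{proof}
Let $\beta$ be the arc of prime ends of $W$ complementary to $\{z\in\partial\BD:\dist(z,\alpha)<\rho\}$. The extremal distance between $\alpha$ and $\beta$ in $W$ is at least $\Lambda(\alpha,\rho)$. Only the last loop of a shortest chain from $\alpha$ to $F_n(\sigma)$ meets $F_n(\sigma)$. So this chain consists of loops of $W$, and it is still a chain from $\alpha$ to $\beta$ after $W$ is mapped to $\BD$. Now apply Theorem~\ref{thm:markov}.
\end{proof}

The compact set $F(\sigma)$ meets $\partial\BD$ only at the ends of $\sigma$. So Corollary~\ref{cor:zero}(b) gives, for every compact set $E\subset\partial\BD\setminus\sigma$,
\begin{equation}\label{eq:away}
\lim_{\rho\to0}\limsup_n\BP[F_n(\sigma)\cap E^\rho\ne\emptyset]=0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:arcs}]
\step{1}{Some loops are arbitrarily close to an arc}
Put $T_\alpha=\inf_{x\in\BD_\BQ}d(\alpha,x)$. By M\"obius invariance its law is the same for all proper arcs. If $\alpha\subset\alpha'$ are proper arcs, then $T_\alpha\ge T_{\alpha'}$, and so $T_\alpha=T_{\alpha'}$ a.s. Take two overlapping proper arcs $\alpha,\alpha'$ that cover $\partial\BD$. They contain a common arc, so a.s.
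\[
T_\alpha=T_{\alpha'}=\min(T_\alpha,T_{\alpha'})=T_{\partial\BD}=0,
\]
where the last equality comes from Proposition~\ref{prop:uniform}.

\step{2}{Proof of (a)}
By Step~1 there are $x_1,\dots,x_k\in\BD_\BQ$ such that, for large $n$, $\min_id_n(\alpha,x_i)\le\eta$ with probability at least $1-\eta/2$. Let $\sigma$ be a circular crosscut, disjoint from $\alpha$, that separates $\alpha$ from these points. Then $d_n(\alpha,F_n(\sigma))\le\min_id_n(\alpha,x_i)$. By \eqref{eq:away} there is $\rho>0$ such that, for large $n$, $F_n(\sigma)$ misses $\alpha^\rho$ with probability at least $1-\eta/2$. Lemma~\ref{lem:cut} gives $\BP[X_n(\Lambda(\alpha,\rho))\le\eta]\ge1-\eta$.

\step{3}{Proof of (b)}
Let $\psi_n(\lambda)=\BE[e^{-X_n(\lambda)}]$, and let $\psi$ be the limit in (b), which exists by monotonicity. By Corollary~\ref{cor:zero}(c), $\psi<1$. Let $\sigma=[-i,i]$, and let $\alpha_\pm$ be the arcs of length $r<\rho$ centered at $\pm1$. A chain from $\alpha_-$ to $\alpha_+$ contains a loop that meets $\sigma$. So if $F_n(\sigma)$ misses $\{\pm1\}^{2\rho}$, then
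\[
d_n(\alpha_-,\alpha_+)\ge d_n(\alpha_-,F_n(\sigma))+d_n(\alpha_+,F_n(\sigma)).
\]
The two arcs are adjacent to different components of $\BD\setminus F_n(\sigma)$. Lemma~\ref{lem:cut} and conditional independence give
\[
\BE\bigl[e^{-d_n(\alpha_-,\alpha_+)}\bigr]\le\BP\bigl[F_n(\sigma)\cap\{\pm1\}^{2\rho}\ne\emptyset\bigr]+\psi_n(\Lambda(\alpha_+,\rho))^2 .
\]
Let $n\to\infty$, then $r\to0$, and then $\rho\to0$. We obtain $\psi\le\psi^2$, so $\psi=0$.
\end{proof}

We will need (a) for sets that are only approximately arcs.

\begin{corollary}\label{cor:sets}
For every $\eta>0$ there is $\theta>0$ such that the following holds for all large $n$. If the closed sets $T_+,T_-\subset\partial\BD$ cover the upper and lower semicircles, respectively, up to length $\theta$, then $\BP[d_n(T_+,T_-)>\eta]\le\eta$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:arcs}(a) there are arcs $\alpha_\pm$ in the two open semicircles such that, for large $n$, with probability at least $1-\eta/2$ a chain of at most $\eta a_n$ loops joins some $v_+\in\alpha_+$ to some $v_-\in\alpha_-$. Rotate $\Gamma_n$ by an independent angle, uniform in $[0,\rho]$, where $\rho$ is so small that the arcs stay in their semicircles. The law of $\Gamma_n$ is unchanged. The images of $v_\pm$ fall in $T_\pm$ except with probability at most $2\theta/\rho$. Take $\theta=\rho\eta/4$.
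\end{proof}

\section{Metric balls}\label{sec:balls}

In this section we determine when two of the sets $B_t(S)$ meet, and we show that loops are dense in them.

\begin{proposition}\label{prop:two}
Almost surely, for all disjoint sources $S,S'$ and all $s,t\ge0$,
\[
B_s(S)\cap B_t(S')\ne\emptyset\quad\Longleftrightarrow\quad d(S,S')\le s+t .
\]
\end{proposition}

\begin{proposition}\label{prop:dense}
Almost surely, for all sources $S$ and all $t\ge0$, the set $B_t(S)$ is the closure of the union of $S$ and the filled loops $\hL(x)$ with $d(S,x)\le t$.
\end{proposition}

\subsection{When two balls meet}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
If $d(S,S')\le s+t$, we find a common point by cutting a shortest chain at the appropriate loop and taking a subsequential limit. We prove the converse.

\step{1}{Setup}
Fix rational $s,t,\delta,\eta>0$, and let $P$ be the union of a slit from $S$ and a slit from $S'$. Put $X=B^n_s(S)$ and $Y=B^n_t(S')$, and condition on the exploration of the Markovian set $A_n=\partial\BD\cup F_n(P)\cup X\cup Y$. Let $G_{n,\varepsilon}$ be the event that $X$ and $Y$ are disjoint, that both have diameter larger than $2\delta$, and that some $p\in\overline\BD$ satisfies
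\[
\dist(p,X)\le\varepsilon,\qquad \dist(p,Y)\le\varepsilon,\qquad \dist(p,F_n(P))>\delta .
\]
We claim that if $\varepsilon$ is small enough, then for all large $n$,
\begin{equation}\label{eq:glue}
\BP[G_{n,\varepsilon},\ d_n(X,Y)>\eta]\le\eta .
\end{equation}

\step{2}{A point that sees only $X$ and $Y$}
On $G_{n,\varepsilon}$ there are simple paths $\gamma_X\subset X$ and $\gamma_Y\subset Y$ that cross the annulus $N=\{\varepsilon<|z-p|<\delta\}$ and cut it into two components. The set $N\setminus\overline\BD$ is connected or empty and avoids both paths. So one of the two components, say $H$, lies in $\BD$. The circle $|z-p|=\sqrt{\varepsilon\delta}$ crosses $H$ from $\gamma_X$ to $\gamma_Y$. It therefore contains an open arc $c\subset H\setminus(X\cup Y)$ with one end in $X$ and the other in $Y$.

Let $W$ be the component of $\BD\setminus A_n$ containing $c$, and let $\omega_X,\omega_Y$ be the harmonic measures of $X,Y$ in $W$. Brownian motion from a point of $c$ hits $\gamma_X\cup\gamma_Y$ before leaving $N$, except with probability at most $\varepsilon'=O((\varepsilon/\delta)^{1/4})$, by Beurling's estimate. Since $H\cap A_n\subset X\cup Y$, we get $\omega_X+\omega_Y\ge1-\varepsilon'$ on $c$. Along $c$, the function $\omega_Y$ tends to zero at the end in $X$, and $\omega_X$ tends to zero at the end in $Y$. So there is $w\in c$ with
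\[
\omega_X(w)=\omega_Y(w)\ge(1-\varepsilon')/2 .
\]

\step{3}{Proof of \eqref{eq:glue}}
Let $\phi:\BD\to W$ be conformal with $\phi(0)=w$, extended continuously to $\overline\BD$. The disjoint closed subsets $T_+=\phi^{-1}(X)$ and $T_-=\phi^{-1}(Y)$ of $\partial\BD$ have length at least $\pi(1-\varepsilon')$ each.

No chord with both ends in $T_+$ crosses a chord with both ends in $T_-$. Otherwise their images under $\phi$, closed up by paths in $X$ and in $Y$, would be two closed curves whose only intersection is one transversal crossing. Hence $T_+$ and $T_-$ lie in complementary arcs. After a rotation they cover the two semicircles up to length $O(\varepsilon')$. Corollary~\ref{cor:sets}, applied to the loops of $W$, now gives \eqref{eq:glue}.

\step{4}{Conclusion}
Let $G$ be the event that $d(S,S')>s+t$, that $\lim_nB^n_s(S)$ and $\lim_nB^n_t(S')$ have diameter larger than $2\delta$, and that they share a point at distance more than $\delta$ from $F(P)$. We have $d_n(S,S')\le s+t+d_n(X,Y)$. By this and Corollary~\ref{cor:zero}(b), on $G\cap\{d(S,S')>s+t+\eta\}$ the event in \eqref{eq:glue} occurs for all large $n$. Fatou's lemma, followed by $\eta\to0$, gives $\BP[G]=0$. So a.s.\ $G$ fails for all the countably many choices of $s,t,\delta,P$.

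Now let $p\in B_{s_0}(S)\cap B_{t_0}(S')$ with $s_0,t_0$ real. If $p\in\hL(x)$ for some $x$, then Lemma~\ref{lem:touch} gives $d(S,S')\le d(S,x)+d(x,S')\le s_0+t_0$. Otherwise choose $P$ avoiding $p$, so that $p\notin F(P)$. Both balls contain a loop or an arc, so they have positive diameter. The failure of $G$ for small $\delta$ then gives $d(S,S')\le s+t$ for all rational $s>s_0$ and $t>t_0$.
\end{proof}

\subsection{Loops are dense in balls}

\begin{lemma}\label{lem:point}
Let $S$ be a source and let $w\in\partial\BD\setminus S$ be deterministic. Almost surely $w\notin B_t(S)$ for all $t$.
\end{lemma}

\begin{proof}
Let $\beta_k$ be arcs disjoint from $S$ that decrease to $w$. By Proposition~\ref{prop:arcs}(b), $d(\alpha,\beta_k)\to\infty$ in probability for every arc $\alpha\not\ni w$. Since $d(\alpha,\beta_k)\le d(\alpha,x)+d(x,\beta_k)$, the same holds for $d(x,\beta_k)$. But $w\in B_t(S)$ implies $d(S,\beta_k)\le t$ for all $k$, by Proposition~\ref{prop:two}.
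\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $p\in B_t(S)\setminus S$. We must show that $p$ is a limit of points of filled loops at distance at most $t$ from $S$. By Lemma~\ref{lem:touch}, we may assume that $p$ lies in no filled loop.

\step{1}{Interior points}
Suppose that $p\in\BD$. Let $u\le t$ be the first time at which $p\in B_u(S)$. Then $u>0$ by Corollary~\ref{cor:zero}(c). Choose a slit $P$ from $S$ that avoids $p$. By Corollary~\ref{cor:zero}(a) there is $r\in(0,u)$ such that, for large $n$,
\begin{equation}\label{eq:far}
d_n\bigl(\partial\BD\cup F_n(P),\{p\}^r\bigr)>r .
\end{equation}
Take a rational $s\in(u-r,u)$ and put $A_n=\partial\BD\cup F_n(P)\cup B^n_s(S)$. Then $p\notin\lim A_n$. Since $p\in B_u(S)$, there are $p_n\to p$ with $\limsup d_n(A_n,p_n)\le u-s$. Corollary~\ref{cor:inside} provides rational points $y$ arbitrarily close to $p$ with $\lim d_n(A_n,y)\le u-s<r$. By \eqref{eq:far}, a shortest chain from $A_n$ to such a point starts from $B^n_s(S)$ when $n$ is large. Therefore $d(S,y)\le u\le t$.

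\step{2}{Boundary points}
Suppose that $p\in\partial\BD$. By Step~1 it suffices to show that $p$ is in the closure of $B_t(S)\cap\BD$. If it is not, take a closed disk $O$ about $p$ that misses $S$ and $B_t(S)\cap\BD$. Since $B_t(S)$ is a continuum containing $S$, the component of $p$ in $B_t(S)\cap O$ reaches $\partial O$. This component is then an arc of $\partial\BD\setminus S$. That contradicts Lemma~\ref{lem:point}, applied to a countable dense set of points $w$.
\end{proof}

\section{Verification of the axioms}\label{sec:axioms}

We now complete the proof of Theorem~\ref{thm:main}. A deterministic point of $\BD$ is a.s.\ in the interior of a loop of $\Gamma$. So by \eqref{eq:graph} and \eqref{eq:stable}, the loops around any countable family of deterministic points converge a.s., together with their renormalized distances to each other and to $\partial\BD$. Taking for this family the image of $U\cap\BQ^2$ under a conformal map from $U$ onto $\BD$ gives the convergence in the theorem. It remains to check Definition~\ref{def:axioms}.

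We identify a point source $x$ with the loop $\cL(x)$. By Proposition~\ref{prop:dense}, $\cB_t(\cL(x))=B_t(x)$. For an arc $\alpha$ we have $B_0(\alpha)=\alpha$, so Proposition~\ref{prop:two} gives $D(\cL(x),\alpha)=d(x,\alpha)$. Using both propositions again, together with Lemma~\ref{lem:touch}, we obtain
\begin{equation}\label{eq:same}
\cB_t(S)=B_t(S)\qquad\text{and}\qquad D(S,S')=d(S,S')
\end{equation}
for all $t\geq 0$ and all disjoint sources $S,S'$.

\subsection{Axiom (I) (weak geodesic metric)}

By Corollary~\ref{cor:zero}(c), $D$ is a metric. The sets $B_t(S)$ are connected and right-continuous, and $\cB_t^-(S)$ is by definition the closure of $\bigcup_{s<t}\cB_s(S)$. This gives (i) and (ii).

If $B_t(S_1)$ misses $S_2$, then $t<d(S_1,S_2)$, and Proposition~\ref{prop:two} gives $D(S_2,B_t(S_1))=d(S_1,S_2)-t$. The same proposition gives $D(\cL(x),B_t(S_1))=\max(d(S_1,x)-t,0)$ for every $x$. Hence $\cB_s(B_t(S_1))=B_{s+t}(S_1)$, so $D(B_t(S_1),S_2)=d(S_1,S_2)-t$ as well. This proves (iii).

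For (iv), let $Z$ be a subsequential limit of shortest chains from $S_1$ to $S_2$. It is connected and meets both sources, and it contains $\hL(x)$ if $x$ is one of them. Each $z\in Z$ lies in $B_s(S_1)\cap B_{s'}(S_2)$ for some $s,s'$ with $s+s'=D(S_1,S_2)$. So $D(S_1,z)+D(S_2,z)\le D(S_1,S_2)$. The reverse inequality follows from Proposition~\ref{prop:two}.

\subsection{Axiom (II) (locality)}

Let $K=\overline\BD\setminus V$. Call a loop of $\Gamma$ \emph{outer} if it is not contained in $V$. The set $K$ is connected, and $V^\star=\BD\setminus F(K)$ by local finiteness.

\step{1}{Approximation of $V^\star$}
We claim that if $\varepsilon_n\to0$ slowly enough, then the Markovian sets $A_n=F_n(K^{\varepsilon_n})$ have the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $A_n\to F(K)$.
\item All limit points of the sets $\BD\setminus A_n$ lie in $\overline{V^\star}$.
\item Two rational points in different components of $V^\star$ are, for large $n$, not in the same component of $\BD\setminus A_n$.
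\end{enumerate}
First keep $\varepsilon$ fixed, at a value allowed by Lemma~\ref{lem:hull}. The limit points of $\BD\setminus F_n(K^\varepsilon)$ lie in the set $V^\circ$ obtained from $V$ by removing the interiors of the outer loops. Only finitely many outer filled loops meet a given compact subset of $V$, and they are disjoint closed Jordan domains. By the Schoenflies theorem, each point of $V^\circ$ therefore lies in $\overline{V^\star}$ and has a neighborhood that meets exactly one component of $V^\star$. This gives (2). It also shows that no connected subset of $V^\circ$ meets two components of $V^\star$. Applied to a subsequential limit of paths in $\BD\setminus F_n(K^\varepsilon)$, this gives (3).

Finally, $F_n(K^\varepsilon)\to F(K^\varepsilon)$ by Lemma~\ref{lem:hull}, and $F(K^\varepsilon)\downarrow F(K)$ as $\varepsilon\downarrow0$. A diagonal choice of $\varepsilon_n$ gives (1)--(3) in probability, and hence a.s.\ along a subsequence.

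\step{2}{The metrics $D_j$}
Enumerate $\BD_\BQ$ as $x_1,x_2,\dots$. If $x_j$ is the first rational point of a component of $\BD\setminus A_n$, let $\Gamma^j_n$ be the pullback of the loops of this component, normalized at $x_j$ as in Lemma~\ref{lem:limitmarkov}. Otherwise let $\Gamma_n^j$ be an independent $\CLE_{\kappa_n}$. The $\Gamma^j_n$ are i.i.d.\ and independent of the revealed loops.

Define $d_n^{\rm o}$ like $d_n$, but using only revealed loops, and let $d^{\rm o}\ge d$ be its limit, with values in $[0,\infty]$. By (1) and Lemma~\ref{lem:limitmarkov}, for each $x$ and large $n$ the loop $\cL_n(x)$ is revealed if and only if $\cL(x)$ is outer. So the limits $(\Gamma^j,D^j)$ are i.i.d.\ copies of $(\Gamma,D)$, and they are independent of the $\sigma$-algebra $\mathcal O$ generated by the outer loops and $d^{\rm o}$.

Index each component $V_j$ of $V^\star$ by its first rational point $x_j$. By (1) and (3), for large $n$ the point $x_j$ is also the first rational point of a component $W_n^j$ of $\BD\setminus A_n$. By Lemma~\ref{lem:limitmarkov}, $\Gamma|_{V_j}$ is the image of $\Gamma^j$ under an $\mathcal O$-measurable conformal map. Let $D_j$ be the image of $D^j$. Given $\mathcal O$, the pairs $(\Gamma|_{V_j},D_j)$ then have the law required in (a).

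Chains of $\Gamma^j_n$ map to chains of $\Gamma_n$, so \eqref{eq:stable} gives (b). Next let $x\in V_j$, and suppose that $d(x,y)<s<D(\cL(x),\partial V_j)$ with $s$ rational. Then $B_s(x)$ is a compact subset of $V_j$, so $B^n_s(x)\subset W^j_n$ for large $n$. Hence $D_j(\cL(x),\cL(y))=d(x,y)$. Together with (b), this proves (c).

\step{3}{The balls in (a) are $\mathcal O$-measurable}
Let $S$ be the arc $I$ or a rational point in an outer loop, and put $t_0=D(S,\partial V^\star)$. As balls are connected, $t_0$ is the first time at which $B_t(S)$ meets $\overline{V^\star}$. Let $B^{\rm o}_t$ be the closure of the union of $S$ and the $\hL(y)$ with $d^{\rm o}(S,y)\le t$. It misses $V^\star$, so only outer loops meet it, and $F(B^{\rm o}_t)$ is $\mathcal O$-measurable. We claim that
\begin{equation}\label{eq:outer}
B_t(S)=F(B^{\rm o}_t)\qquad\text{for all finite } t\le t_0 .
\end{equation}
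The inclusion $\supset$ follows from $d^{\rm o}\ge d$ and Lemma~\ref{lem:touch}. For $t=0$ the other inclusion is Corollary~\ref{cor:zero}(c). Let $0<t\le t_0$.

If $d(S,y)<s<t$ with $s$ rational, then $B_s(S)$ misses $\overline{V^\star}$. By (2), $B^n_s(S)\subset A_n$ for large $n$, and so $d^{\rm o}(S,y)=d(S,y)$. Thus $\cB_t^-(S)\subset B^{\rm o}_t$. If $d(S,y)=t$, then $B_{t-r}(S)$ meets $B_r(y)$ for every $r\in(0,t)$. Letting $r\downarrow0$ shows that $\cB_t^-(S)$ meets $B_0(y)=\hL(y)$. So the compact set $F(B^{\rm o}_t)$ contains $S$ and every filled loop with $d(S,y)\le t$. Proposition~\ref{prop:dense} now gives \eqref{eq:outer}.

By \eqref{eq:outer}, $t_0$ is the first time at which $F(B^{\rm o}_t)$ meets $\overline{V^\star}$. Hence $t_0$ and the balls up to and including time $t_0$ are $\mathcal O$-measurable. The $\sigma$-algebra in (a) is therefore contained in $\mathcal O$. It also determines the domains $V_j$, so (a) follows from Step~2.

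\subsection{Axioms (III) and (IV) (conformal invariance and uniform exploration)}

The law of $(\Gamma_n,d_n)$ is M\"obius invariant. This passes to the limit, because loops and distances converge at arbitrary deterministic points. Finally, \eqref{eq:same} and Proposition~\ref{prop:uniform} give $D(\cL(x),\partial\BD)=\ell(x)$ for all $x\in\BD_\BQ$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
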